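\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\ld}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Maximal Linear Matroid $k$-Parity is in NC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given subspaces of dimension at most $k$ in a vector space, we wish to find a maximal subfamily whose sum is direct. We show that for every fixed $k$ this can be done deterministically, in polylogarithmic time with polynomially many processors, over the rationals and over any fixed finite field. The same holds for finding a maximal common independent set of $k$ linear matroids or gammoids. As a consequence we obtain deterministic parallel $(k+\eps)$-approximations for the weighted problems.

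The main tools are a Hall-type condition for subspaces, which we test using lattices on the projective line, and a sorting argument for submodular functions, which takes the place of random sampling.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We start with two classical results on parallel computation. Each says that the outcome of a greedy procedure can be reached without running it one step at a time. As usual, NC means deterministic polylogarithmic time with polynomially many processors.

\begin{theorem}[Karp--Wigderson \cite{KW}, Luby \cite{Lu}]
Given finite sets $S_1,\dots,S_m$, a maximal pairwise disjoint subfamily can be found in NC.
\end{theorem}

\begin{theorem}[see \cite{BGH,Mu}]
Given vectors $v_1,\dots,v_m$, a maximal linearly independent subfamily can be found in NC.
\end{theorem}

Karp, Upfal and Wigderson \cite{KUW} posed the general problem of finding a maximal member of an independence system in parallel. We consider the system which combines the two theorems above. Let $V_1,\dots,V_m$ be nonzero subspaces of $\F^n$, each of dimension at most $k$. Call $T\subseteq[m]$ a \emph{packing} if the sum $\sum_{e\in T}V_e$ is direct.

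Finding a largest packing is the \emph{linear matroid $k$-parity problem}. It contains $k$-set packing and the intersection of $k$ linear matroids, so it is NP-hard for $k\geq3$. A maximal packing is found by the sequential greedy algorithm, and has at least $1/k$ of the largest size. The question is whether one can be found in NC. We show that it can.

\begin{theorem}\label{main}
Let $\F$ be $\Q$ or a fixed finite field. A maximal packing can be found deterministically in $(k\log(2nm))^{O(k)}$ rounds, each taking polylogarithmic time on polynomially many processors. In particular, for each fixed $k$ the problem is in NC.
\end{theorem}

Let us describe what was known. For $k=2$, a largest packing can be found in randomized NC \cite{NSV}. Gurjar and Thierauf \cite{GT} placed the intersection of two linear matroids in quasi-NC, and Gurjar, Oki and Raj \cite{GOR} did the same for the fractional parity problem. Recently Chatterjee, Ghosh, Gurjar, Raj and Thierauf \cite{CGGRT} showed that bipartite matching and noncommutative rank are in NC; see also \cite{KS}. Together with \cite{OS}, this gives the value of the fractional problem for $k=2$. The parallel greedy algorithms for matroid constraints in \cite{BRS,CQ} are randomized. We know of no earlier NC algorithm that finds a maximal solution, or a constant-factor approximation, for three linear matroids.

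The usual way to remove randomness from such an algorithm is to sample with pairwise independence. Here this meets a real obstacle: over a finite field, a pairwise independent sample of vectors can have far smaller rank than an independent sample \cite{DKP}. Our algorithm does no sampling. It finds a fractional packing and repeatedly halves its denominator.

The paper is organized as follows. In Section 2 we introduce the fractional problem and show how to find its most violated constraint. In Section 3 we prove Theorem~\ref{main}. Section 4 gives applications, and Section 5 treats matroids that come without a representation.

\section{A Hall Condition for Subspaces}

We freely use the fact that ranks, kernels, sums and intersections of subspaces can be computed in NC \cite{BGH,Mu}. If $\F$ is finite, we first replace it by an extension whose size is a sufficiently large polynomial in $n$ and $m$. Such an extension can be found by exhaustive search, and passing to it does not change the packings.

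\subsection{Sparse vectors}

For a nonnegative vector $y=(y_1,\dots,y_m)$ and a subspace $F\subseteq\F^n$, put
$$|y|=\sum_e y_e,\qquad y\ld{F}=\sum_e y_e\dim(V_e\cap F).$$
For a real number $\tau$, the \emph{deficiency} is
$$\df(y,\tau)=\max_F\big(y\ld F-\tau\dim F\big)\geq 0.$$
We say that $y$ is \emph{$\tau$-sparse} if $\df(y,\tau)=0$. These are the inequalities of Vande Vate's fractional matroid matchings \cite{V}. A $1$-sparse integer vector is the indicator vector of a packing, as one sees by taking $F$ to be the sum of the subspaces in its support.

Since
$$y\ld F+y\ld{F'}\leq y\ld{F\cap F'}+y\ld{F+F'},$$
the subspaces attaining the deficiency are closed under sums. Let $F(y,\tau)$ be the largest of them. For any maximizer $F^*$ and any $F$ we have
\begin{equation}\label{basic}
y\ld F-y\ld{F\cap F^*}\leq y\ld{F+F^*}-y\ld{F^*}\leq\tau\big(\dim F-\dim(F\cap F^*)\big).
\end{equation}
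It follows that $F(y,\tau')\subseteq F(y,\tau)$ for $\tau'>\tau$. Also $F(y,\tau)=\F^n$ for $\tau\leq0$, and
\begin{equation}\label{small}
\dim F(y,\tau)\leq k|y|/\tau\qquad\text{for }\tau>0.
\end{equation}
If $y$ is $D$-sparse, then $F(y,\tau)=0$ for $\tau>D$.

\subsection{Lattices on the projective line}

The next proposition is a variant of the criterion of \cite{CGGRT}, which rests on the folded subspace designs of Guruswami and Kopparty \cite{GK}. We need the maximizing subspace as well as the deficiency, so we give a full proof.

\begin{prop}\label{oracle}
Given a nonnegative integer vector $y$ and a positive integer $\tau$ in unary, one can compute $F(y,\tau)$ and $\df(y,\tau)$ in NC.
\end{prop}

\begin{proof}
Let $Q=n^2m+1$, $a=Q(n+1)y$ and $D=Q((n+1)\tau-1)$. Put
$$\varphi(F)=a\ld F-D\dim F=Q\Big((n+1)\big(y\ld F-\tau\dim F\big)+\dim F\Big).$$
Then $F(y,\tau)$ maximizes $\varphi$, and every other subspace falls short of the maximum by at least $Q$.

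Form a list $W_1,\dots,W_N$ consisting of $a_1$ copies of $V_1$, then $a_2$ copies of $V_2$, and so on. Choose $\gamma\in\F^\times$ of multiplicative order greater than $n(N+nm)$; over $\Q$ take $\gamma=2$. Put $z_l=\gamma^l$ and
$$H=\Big\{(v_l)\in\bigoplus_l W_l\ :\ \sum_l z_l^jv_l=0\text{ for }0\leq j<D\Big\}.$$
By restricting to $v_l\in W_l\cap F$ and counting equations, we get $\dim H\geq\varphi(F)$ for every $F$.

\begin{claim}\label{bundle}
There is a subspace $F$ which contains all components $v_l$ of all elements of $H$, and which satisfies $\dim H\leq\varphi(F)+n^2m$.
\end{claim}

\begin{proof}
Define a vector bundle $\cE$ on $\mathbb P^1$ by giving a lattice in $\F(t)^n$ at each point. At $z_l$ the lattice is $\cO^n+(t-z_l)^{-1}W_l$, at infinity it is $t^{-D-1}\cO^n$, and elsewhere it is $\cO^n$. The map $(v_l)\mapsto\sum_l v_l/(t-z_l)$ identifies $H$ with $H^0(\cE)$.

By the Birkhoff--Grothendieck theorem, $\cE\cong\bigoplus_{i=1}^n\cO(c_i)$. Choose $c\in\{0,-m,\dots,-nm\}$ such that no $c_i$ lies in $[c-m,c)$. Let $\cF$ be the sum of the summands with $c_i\geq c$. Then
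$$H^0(\cF)=H^0(\cE),\qquad \deg\cF\geq-n^2m,\qquad h^1(\cF)\leq n^2m.$$

Let $\sigma$ be the substitution $t\mapsto\gamma t$. It moves a pole at $z_l$ to $z_{l-1}$. Our list has at most $m$ runs, so $\sigma\cE\subseteq\cE(S)$ for a set $S$ of at most $m$ points. The summands of $\sigma\cF$ have degree at least $c$, while those of $(\cE/\cF)(S)$ have degree less than $c$. The map $\sigma\cF\to(\cE/\cF)(S)$ is therefore zero. Thus the generic fiber $U\subseteq\F(t)^n$ of $\cF$ is stable under $\sigma$.

Let $-h$ be the degree of the subbundle of $\cO^n$ with generic fiber $U$. Since $\cE\subseteq\cO^n(z_1+\dots+z_N)$, we have $\deg\cF\leq-h+nN$, and so $h\leq n(N+nm)$. The ratios of the Pl\"ucker coordinates of $U$ are $\sigma$-invariant rational functions of degree at most $h$. As $h$ is less than the order of $\gamma$, they are constant. Hence $U=F\otimes\F(t)$ for some $F\subseteq\F^n$, and all residues of sections of $\cE$ lie in $F$.

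Finally, $\cF$ is saturated in $\cE$, so
$$\deg\cF=\sum_l\dim(W_l\cap F)-(D+1)\dim F.$$
By Riemann--Roch, $h^0(\cF)=\varphi(F)+h^1(\cF)$.
\end{proof}

Compute $H$, and let $F'$ be the span of all components of its elements. The subspace $F$ of the claim has $\varphi(F)>\max\varphi-Q$, so $F'\subseteq F=F(y,\tau)$.

Replacing each $V_e$ by $V_e\cap F'$ does not change $H$. Applied to these subspaces, the claim gives $F''$ with $\dim H\leq\varphi(F'\cap F'')+n^2m$. Therefore $F'\cap F''=F(y,\tau)$, and we conclude that $F'=F(y,\tau)$.
\end{proof}

\section{Main Theorem}

Write $\nu$ for the largest size of a packing. We think of a $D$-sparse integer vector $a$ as a fractional packing with denominator $D$ and value $|a|/D$.

Here is the plan. It is easy to find a fractional packing whose value is within a logarithmic factor of $\nu$, but its denominator may be about $m$. We first give a crude way to reduce a denominator, whose loss is acceptable only when the reduction is by a polylogarithmic factor. We then use it many times to halve a denominator with almost no loss. Gradual rounding of this kind is familiar for matchings in graphs; see for example \cite{Fi}.

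Throughout this section, $L=O(\log(2nm))$ is an integer which is at least $\log_2(2nm)$ and at least a sufficiently large absolute constant.

\subsection{Sorting}

Let $f$ be an integer-valued submodular function on the subsets of a set of $L$-bit integers. Assume that $f(\emptyset)=0$ and $0\leq f(A\cup\{l\})-f(A)\leq k$ for all $A$ and $l$.

If $I$ is an ordered subset, the \emph{marginal} of $l$ in $I$ is $f(A\cup\{l\})-f(A)$, where $A$ consists of the elements of $I$ preceding $l$. The marginals in $I$ add up to $f(I)$. They can only increase when we pass to a subset with the induced order. Unless we say otherwise, sets carry their numerical order.

\begin{lemma}\label{sort}
Suppose that all marginals in $I$ are at least $j$, where $j<k$, and that $I$ contains a set $T$ with $f(T)=k|T|$. With one round of evaluations of $f$, and without knowing $T$, we can find $I'\subseteq I$ such that all marginals in $I'$ are at least $j+1$ and
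$$|I'|\geq\frac{|T|}{6kL}.$$
\end{lemma}

\begin{proof}
Each of the $L$ bit positions divides $I$ into two \emph{halves}, according to the value of that bit. For each half $H$, let $H^+$ consist of the elements whose marginal in $H$ is at least $j+1$. Take $I'$ to be the largest of the sets $H^+$, and put $s=|I'|$. We only need to bound $s$ from below.

Every half has $f(H)\leq j|H|+ks$, whereas $f(I)\geq j|I|$. So the halves $H_0,H_1$ belonging to one bit satisfy
\begin{equation}\label{gap}
f(H_0)+f(H_1)-f(I)\leq2ks.
\end{equation}

Give $I$ an arbitrary order, and give $H_0,H_1$ the induced orders. The marginal of an element in its half exceeds its marginal in $I$ by a nonnegative integer. These integers add up to the left side of \eqref{gap}, so at most $2ks$ of them are nonzero. Now reorder $I$ by moving $H_0$ in front of $H_1$, keeping the order within each. The marginals in the halves stay the same. Hence at most $4ks$ marginals in $I$ change.

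Begin with an order in which $T$ comes first, so that all elements of $T$ have marginal $k$. Perform the above move for each bit in turn, starting with the least significant. This is radix sort, and it ends with the numerical order. In that order at least $|T|-4kLs$ elements still have marginal $k\geq j+1$. All such elements lie in $H_0^+\cup H_1^+$, for any one bit. Thus $|T|\leq(4kL+2)s\leq6kLs$.
\end{proof}

\subsection{Crude rounding}

\begin{prop}\label{crude}
Let $1\leq\delta\leq D$ be integers, with $\delta$ given in unary. Let $a$ be a $D$-sparse integer vector with $|a|\leq m$. Using $k$ rounds of Proposition~\ref{oracle}, we can find a $\delta$-sparse integer vector $c\leq a$ with
$$|c|\geq\Big(\frac{\delta}{18k^2LD}\Big)^k|a|.$$
\end{prop}

\begin{proof}
Take a ground set with $a_e$ copies of each $e$. For a set $T$ of copies, let $y_T$ be its vector of multiplicities, and put
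$$f(T)=k|T|-\df(y_T,\delta).$$
For all sets $T,T'$ and subspaces $F,F'$ we have
$$y_T\ld F+y_{T'}\ld{F'}\leq y_{T\cap T'}\ld{F\cap F'}+y_{T\cup T'}\ld{F+F'}.$$
Hence $f$ is submodular. Its marginals are integers between $0$ and $k$, and $f(T)=k|T|$ exactly when $y_T$ is $\delta$-sparse.

\begin{claim}\label{exists}
Every set $I$ of copies contains a set $T$ with $y_T$ $\delta$-sparse and $|T|\geq\delta|I|/(3kD)$.
\end{claim}

\begin{proof}
Let $T\subseteq I$ be maximal with $y_T$ $\delta$-sparse. If $\delta\geq2$, put $F^*=F(y_T,\delta-1)$. If $\delta=1$, let $F^*$ be the sum of the subspaces in $T$. In both cases $F^*$ attains $\df(y_T,\delta-1)$, and $\dim F^*\leq2k|T|/\delta$.

Suppose that $V_e\cap F^*=0$. For a subspace $F$, write $d=\dim F-\dim(F\cap F^*)$. Then $\dim(V_e\cap F)\leq d$, and \eqref{basic} gives
$$y_T\ld F+\dim(V_e\cap F)\leq\delta\dim(F\cap F^*)+(\delta-1)d+d=\delta\dim F.$$
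So adding a copy of $e$ to $T$ preserves $\delta$-sparsity. By maximality, every subspace in $I\setminus T$ meets $F^*$ nontrivially. Therefore
$$|I\setminus T|\leq a\ld{F^*}\leq D\dim F^*\leq2kD|T|/\delta.\qedhere$$
\end{proof}

Start with the set of all copies, and apply Lemma~\ref{sort} for $j=0,\dots,k-1$. By the claim, each application keeps at least a fraction $\delta/(18k^2LD)$ of the current set. In the last set all marginals equal $k$, and we take $c$ to be its vector of multiplicities.
\end{proof}

\subsection{Halving the denominator}

Put $\eps=1/L$.

\begin{prop}\label{halve}
There is an absolute constant $C$ with the following property. Let $a$ be a $D$-sparse integer vector, where $D$ is an integer and $L^3\leq D<|a|\leq m$. In $(kL)^{O(k)}$ rounds we can find an integer vector $b$ with $|b|=\lceil|a|/2\rceil$ which is $D'$-sparse, where
$$D'=\big\lfloor(\tfrac12+C\eps)D\big\rfloor.$$
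\end{prop}

We will build $b$ out of small pieces supplied by Proposition~\ref{crude}. The pieces are steered away from crowded subspaces by exponential prices, as in packing algorithms \cite{PST,Y}. The difficulty is that adding a sparse piece can raise some prices abruptly, because a sparse vector may be dense in a quotient. So we choose each piece to be sparse in the associated graded space of the current flag of crowded subspaces. A background load of $\eps a$ ensures that large pieces of this kind exist.

\begin{proof}
Let $\delta=\lfloor D/L^3\rfloor$, so that $L^3\leq D/\delta\leq2L^3$. We start with $b=0$ and write $y=\eps a+b$. We will show that $y$ is $D'$-sparse after every step. Since $L$ is large, $D'\leq D$, so we may assume inductively that $y$ is $D$-sparse when a step begins.

\medskip\noindent\emph{The graded subspaces.}
For $j\in\Z$ let $F_j=F(y,j\delta)$. This is a decreasing flag, with $F_j=\F^n$ for $j\leq0$ and $F_j=0$ for $j\delta>D$. We compute it by applying Proposition~\ref{oracle} to $Ly$. Let $\overline V_{e,j}$ be the image of $V_e\cap F_j$ in $F_j/F_{j+1}$, and put
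$$\overline V_e=\bigoplus_{j\geq0}\overline V_{e,j}\ \subseteq\ \bigoplus_{j\geq0}F_j/F_{j+1}.$$
Note that $\dim\overline V_e=\dim V_e$.

\begin{claim}\label{graded}
The vector $a$ is $2LD$-sparse for the subspaces $\overline V_e$. If $c$ is $\delta$-sparse for these subspaces, then for every $j\in\Z$,
\begin{equation}\label{increase}
\df(y+c,j\delta)\leq\df(y,j\delta)+c\ld{F_{j-1}}.
\end{equation}
\end{claim}

\begin{proof}
Replacing a subspace of the direct sum by its associated graded subspace keeps its dimension, and does not decrease the dimension of its intersection with any $\overline V_e$. So we may check the first statement in one nonzero summand $F_j/F_{j+1}$, where necessarily $(j+1)\delta\leq2D$. If $F_{j+1}\subseteq F\subseteq F_j$, then
$$\sum_ey_e\dim\big(\overline V_{e,j}\cap(F/F_{j+1})\big)=y\ld F-y\ld{F_{j+1}}\leq(j+1)\delta\dim(F/F_{j+1}).$$
The first statement follows because $a\leq Ly$.

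Inequality \eqref{increase} is clear for $j\leq1$, since then $F_{j-1}=\F^n$. Let $j\geq2$ and let $F$ be any subspace. Put $F'=F\cap F_{j-1}$ and $d=\dim F-\dim F'$. Let $U$ be the direct sum of the images of $F\cap F_i$ in $F_i/F_{i+1}$, for $0\leq i<j-1$. Then $\dim U=d$ and
$$\dim(\overline V_e\cap U)\geq\dim(V_e\cap F)-\dim(V_e\cap F').$$
Hence $c\ld F-c\ld{F'}\leq\delta d$. By \eqref{basic}, $y\ld F-y\ld{F'}\leq(j-1)\delta d$. Adding these, we get
$$(y+c)\ld F-j\delta\dim F\leq(y+c)\ld{F'}-j\delta\dim F'\leq\df(y,j\delta)+c\ld{F_{j-1}}.\qedhere$$
\end{proof}

\noindent\emph{One step.}
Give each $e$ the price
$$\pi_e=\sum_{j\in\Z}(1+\eps)^j\dim(V_e\cap F_j).$$
The terms with $j\leq0$ form a geometric series, so the prices are easily computed. Call $e$ \emph{cheap} if $\pi_e\leq(1+\eps)(\pi\cdot a)/|a|$. By Markov's inequality, the cheap indices carry $a$-weight at least $\eps|a|/2$.

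Apply Proposition~\ref{crude} to the subspaces $\overline V_e$ and the restriction of $a$ to the cheap indices. We obtain an integer vector $c$, supported on cheap indices and $\delta$-sparse for the $\overline V_e$, with
$$|c|\geq\frac{|a|}{2L\,(72k^2L^5)^k}.$$
Add $c$ to $b$, first decreasing $c$ if $|b|$ would exceed $\lceil|a|/2\rceil$. After $(kL)^{O(k)}$ steps we have $|b|=\lceil|a|/2\rceil$.

\medskip\noindent\emph{The potential.}
It remains to see that $y$ stays $D'$-sparse. Consider the convergent sum
$$\Phi(y)=\sum_{j\in\Z}(1+\eps)^j\df(y,j\delta).$$
Testing with $F_j$ shows that $\df(y,(j-1)\delta)\geq\df(y,j\delta)+\delta\dim F_j$. Since $a$ is $D$-sparse, this gives
$$\pi\cdot a\leq D\sum_j(1+\eps)^j\dim F_j\leq\frac D\delta\big((1+\eps)\Phi(y)-\Phi(y)\big)=\frac{\eps D}\delta\Phi(y).$$
By \eqref{increase} and the choice of cheap indices,
$$\Phi(y+c)\leq\Phi(y)+(1+\eps)\,\pi\cdot c\leq\Phi(y)\exp\Big((1+\eps)^2\frac{\eps D}\delta\frac{|c|}{|a|}\Big).$$

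Initially $y=\eps a$ is $\eps D$-sparse, so the terms of $\Phi$ with $j\geq\eps D/\delta$ vanish. The remaining deficiencies are at most $nm$ for $j\geq0$, and at most $nm+|j|\delta n$ for $j<0$. Thus the initial value of $\ln\Phi$ is at most $\eps^2D/\delta+O(L)$. We have $L\leq\eps^2D/\delta$ and $|b|/|a|\leq\frac12+\eps$. It follows that after every step
$$\ln\frac{\Phi(y)}\eps\leq\Big(\frac12+O(\eps)\Big)\frac{\eps D}\delta,$$
with an absolute implied constant.

Each $\df(y,j\delta)$ is an integer multiple of $\eps$. It must therefore vanish when $(1+\eps)^j>\Phi(y)/\eps$. This happens for some positive integer $j\leq(\frac12+C\eps)D/\delta$, with $C$ absolute. So $y$, and with it $b$, is $D'$-sparse.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We first find a fractional packing. Let $D_0$ be the least power of two with $D_0\geq m$. For $D=D_0,D_0/2,\dots,1$ we construct a set $X_D$ whose indicator vector $1_{X_D}$ is $D$-sparse, beginning with $X_{D_0}=[m]$. For $D\geq2$, put
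$$G_D=F(1_{X_D},D/2),\qquad X_{D/2}=\{e\in X_D:V_e\cap G_D=0\}.$$
The new set is $D/2$-sparse, since by \eqref{basic},
$$1_{X_{D/2}}\ld F\leq1_{X_D}\ld F-1_{X_D}\ld{F\cap G_D}\leq\tfrac D2\dim F.$$
Let $G_1$ be the sum of the subspaces in $X_1$.

Every $V_e$ meets $\sum_DG_D$ nontrivially, and the members of a packing meet it in independent subspaces. By \eqref{small},
$$\nu\leq\sum_D\dim G_D\leq2k\sum_D\frac{|X_D|}D.$$
So one of the vectors $a=1_{X_D}$ has value $|a|/D=\Omega(\nu/(kL))$.

Next, apply Proposition~\ref{halve} repeatedly, replacing $(a,D)$ by $(b,D')$ for as long as $L^3\leq D<|a|$. There are $O(L)$ applications, and each divides the value by at most $1+2C/L$. In total the value drops by at most a constant factor.

If we stop with $|a|\leq D$, then $\nu=O(kL)$, and we take a single subspace as our packing. Otherwise $D<L^3$, and we apply Proposition~\ref{crude} with $\delta=1$. In either case we have found a packing $T$ with
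$$|T|\geq\nu/(kL)^{O(k)}.$$

Now discard every subspace that meets $\sum_{e\in T}V_e$ nontrivially, and pass to the quotient by this sum. The packings of the new instance are exactly the sets that extend $T$ to a packing. Its optimum is therefore at most $\nu-|T|$. After $(kL)^{O(k)}$ repetitions the optimum is zero, and the union of the chosen sets is a maximal packing.

All integer parameters passed to Proposition~\ref{oracle} are bounded by a fixed polynomial in $n$ and $m$. Between steps we keep only sets of indices and small integer vectors, and we recompute the quotients and flags from the input. Thus over $\Q$ all numbers have polynomially many bits. \qed

\section{Applications}

A linear matroid is given by a list of vectors. Given $k$ linear matroids on the same ground set, we discard the loops and assign to each element the direct sum of its $k$ lines. The packings are then the common independent sets.

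\begin{cor}
For fixed $k$, a maximal common independent set of $k$ matroids represented over $\F$ can be found in NC.
\end{cor}

The usual analysis of the greedy algorithm lets us add weights.

\begin{cor}\label{weighted}
Fix $k$ and $\eta>0$. Given positive weights in binary, one can find in NC a packing whose weight is at least $1/(k+\eta)$ times the maximum.
\end{cor}

\begin{proof}
Let $\theta>0$ be a small constant. Discard the weights below $\theta/m$ times the largest weight, which loses at most a fraction $\theta$ of the optimum. Round the others down to powers of $1+\theta$. This leaves $O(\log m)$ weight classes. Process them in decreasing order, each time extending the current packing maximally by Theorem~\ref{main}.

Fix a threshold, and let $T'$ consist of the chosen subspaces with rounded weight at least that threshold. Every subspace of at least that weight meets the sum of $T'$ nontrivially. So any packing contains at most $k|T'|$ of them. Integrating over thresholds gives the ratio $k(1+\theta)/(1-\theta)$.
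\end{proof}

There is also a dual statement, which is a linear version of finding a minimal set cover.

\begin{cor}
For fixed $k$, given subspaces of dimension at most $k$, a minimal subfamily with the same sum can be found in NC.
\end{cor}

\begin{proof}
Let $K$ be the kernel of the addition map $\bigoplus_eV_e\to\F^n$. Deleting a set $T$ leaves the sum unchanged exactly when $K\to\bigoplus_{e\in T}V_e$ is onto. This means that the maps $V_e^*\to K^*$ for $e\in T$ are injective and have independent images. Apply Theorem~\ref{main} to the images of those maps which are injective, and take the complement.
\end{proof}

\section{Generalizations}

Some matroids come without an explicit representation. Given a directed graph with a set of sources, a set of vertices is independent in the associated \emph{gammoid} if it can be reached from the sources by vertex-disjoint paths. Transversal matroids are a special case. For intersections, our argument needs only the deficiency.

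\begin{theorem}\label{general}
Fix $k$. Let $M_1,\dots,M_k$ be matroids on $[m]$ with rank functions $r_i$. Suppose that for nonnegative integer $y$ and positive integer $\tau$ in unary, the numbers
$$\df_i(y,\tau)=\max_{A\subseteq[m]}\big(y(A)-\tau r_i(A)\big)$$
can be computed in NC. Then a maximal common independent set can be found in NC. In particular, this holds if each $M_i$ is a gammoid or is represented over $\Q$ or a fixed finite field. The fields need not be the same.
\end{theorem}

\begin{proof}
The hypothesis passes to minors. To delete elements, give them weight zero. For the contraction by $B$, the deficiency of a vector $y$ supported outside $B$ is
$$\df_i(y+\tau1_B,\tau)-\df_i(\tau1_B,\tau).$$
The largest maximizer is a flat, and it contains $e$ exactly when $\df_i(2y+1_e,2\tau)>2\df_i(y,\tau)$. This replaces Proposition~\ref{oracle}.

Discard the loops, and repeat Section 3 with $n=km$ and the following dictionary. A subspace becomes a tuple $F=(F^1,\dots,F^k)$ of flats. Intersections and sums become meets and joins. We put
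$$\dim F=\sum_ir_i(F^i),\qquad\dim(V_e\cap F)=\#\{i:e\in F^i\}.$$
The dimension is now only submodular. This is the direction needed for \eqref{basic} with $\tau\geq0$, and for the submodularity of $f$ in Proposition~\ref{crude}. In Claim~\ref{exists}, the inequality $\dim(V_e\cap F)\leq d$ holds because a proper subflat has smaller rank.

In place of the graded subspaces we use the $k$ matroids $\bigoplus_j(M_i|F_j^i)/F_{j+1}^i$. The first statement of Claim~\ref{graded} is checked on each summand as before. For the second, we use
$$r_i\big((F^i\cap F^i_l)\cup F^i_{l+1}\big)-r_i(F^i_{l+1})\leq r_i(F^i\cap F^i_l)-r_i(F^i\cap F^i_{l+1}).$$
Summing over $i$ and over $0\leq l<j-1$ gives the required bound $c\ld F-c\ld{F'}\leq\delta d$. Finally, $\nu\leq\sum_D\dim G_D$ because the flats $G_D^i$ cover the ground set, and a common independent set has at most $r_i(G_D^i)$ elements in each. The rest of the proof is unchanged.

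For a linear matroid the hypothesis is Proposition~\ref{oracle} applied to lines. In general, by Edmonds' theorem on polymatroids \cite{E}, $|y|-\df_i(y,\tau)$ is the largest value of $|c|$ over vectors $c\leq y$ in $\tau$ times the independence polytope. For a gammoid this is the value of a maximum flow with vertex capacities $\tau$, in which each $e$ absorbs at most $y_e$. Since the capacities are unary, this reduces to bipartite matching, which is in NC by \cite{CGGRT}.
\end{proof}

The proof of Corollary~\ref{weighted} applies to these matroids as well.

We end with two limits of these results. The exponent of the running time grows with $k$, so we do not obtain an NC algorithm for subspaces of unbounded dimension. And for $k=2$ we find a maximal packing, not a largest one. The latter problem contains perfect matching in general graphs, and we do not settle whether it is in NC.

\end{document}
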